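# An exact natural partition of incomplete horseshoes

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a rule which partitions a smooth incomplete horseshoe along its unstable leaves, using only the outgoing hierarchy defined by the invariant manifolds of the outer fixed points. KAM islands, homoclinic tangencies and secondary tendrils are allowed. We prove that the symbolic words reproduce the branching tree of the scattering functions on every level, and that the itineraries distinguish exactly the connected components of the trapped set. For $C^\infty$ area-preserving maps, the partition identifies the ergodic measures of positive entropy on the boundary of the trapped set with those of the shift space generated by the scattering words. The scattering words use a countable alphabet. For generic maps in a Newhouse region, neither a finite alphabet nor a useful grammar of finite length is possible.

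PACS number(s): 05.45.-a

## 1 Introduction

A symbolic dynamics for a chaotic scattering system has two tasks. It should distinguish the trapped trajectories, and it should describe the hierarchy of intervals of continuity seen by an asymptotic observer. For a complete horseshoe one partition does both. For an incomplete horseshoe, the usual division lines through primary tangencies and along symmetry lines [2, 3] are designed for the first task only.

Jung and Emmanouilidou [1] asked for a partition which comes from the invariant manifolds of the outer fixed points and agrees with the observed branching tree. They proposed an algorithm based on the development parameters of [4]. As they explain, it is approximate for nonhyperbolic horseshoes, because it omits the secondary tendrils and the fractal surroundings of KAM islands.

Two other approaches are relevant. Trellis theory [5] and homotopic lobe dynamics [6] extract from finite pieces of the manifolds the dynamics which those pieces force. They give a minimal set of escape intervals and a lower bound for the entropy, and in general longer pieces reveal further intervals. Pesin theory gives countable Markov codings [7], which can be made injective [8]. It also shows that a homoclinic class of a $C^\infty$ surface map is Borel conjugate to a Markov shift, up to measures of zero entropy [9]. These codings depend on charts and other choices, and they do not encode the branching tree. A kneading theory is available for certain strongly dissipative Hénon maps [10], which excludes the Hamiltonian case.

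The question remains whether one partition, read from scattering data, can perform both tasks exactly. We construct such a partition, with no assumption on hyperbolicity or on the development stage.

- It reproduces the whole branching tree and separates all connected components of the trapped set (Theorem 1).
- The scattering words alone recover every visible ergodic measure of positive entropy, and they produce no spurious ones (Theorem 3).
- Its infinite alphabet and its lack of a finite grammar cannot in general be avoided (Theorem 2).

Classifying unstable arcs by the position of their ends is an idea of [1] and [6]. Collapsing leaves to obtain a noninvertible factor follows [11]. The new ingredient is to let the family of each arc decide how finely its ends are resolved. Further borrowed arguments are credited where they are used.

## 2 The horseshoe and the hierarchy of scattering data

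Let the Poincaré map $P$ be a $C^r$ diffeomorphism of the plane, where $r\ge2$ is an integer or $\infty$. Area preservation is assumed only where stated. The fundamental area $R$ is a closed disc bounded by finitely many arcs, its *sides*. They lie alternately in stable and unstable manifolds of some saddle fixed points, the *outer fixed points*. Let $S$ and $U$ be the unions of the stable and of the unstable sides. We assume:

**(H1)** The outer fixed points are corners of $R$. At every corner the sides are transversal and the interior angle is less than $\pi$. Also $P(S)\subset S$ and $P^{-1}(U)\subset U$.

**(H2)** A trajectory which leaves $R$ never returns.

**(H3)** The set $P^n(U)\cap S$ is finite for every $n\ge0$.

The first two conditions describe an open horseshoe with any number of arms. The third allows tangencies of any finite order. It holds for generic maps. It also holds for all analytic maps, where an infinite intersection would give a saddle connection, which the transversal corners exclude.

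Put

$$R_n=\bigcap_{j=0}^nP^j(R),\qquad K^-=\bigcap_{j\ge0}P^j(R),\qquad K^+=\bigcap_{j\ge0}P^{-j}(R),\qquad K=K^+\cap K^- .$$

Thus $K$ is the trapped set, and $R_n$ is $R$ with the unstable gaps up to level $n$ removed. The complement of $R_n$ in the plane is connected, since it is a union of exteriors of discs.

A *leaf* is a connected component of $K^-$. It need not be a curve and may contain a whole island. Its *feet* are its points on $S$. The *children* of a leaf $\delta$ are the components of $P(\delta)\cap R$. Since $K^-=R\cap P(K^-)$, the children are leaves, and each leaf $\gamma$ has exactly one *parent*. We write $\gamma^{(j)}$ for its $j$-th ancestor, with $\gamma^{(0)}=\gamma$. Different children of one parent are *siblings*.

**Lemma 1.** *Every unstable side is a leaf.*

*Proof.* By (H1), each side can be prolonged at both ends by short arcs outside $R$. Let $U_p,S_p$ be the sides at an outer fixed point $p$. Take a short arc outside $R$ which crosses the prolongation of $S_p$ beyond its far end transversally. Its images avoid $K^-$. By the $\lambda$-lemma they contain arcs which start on $S_p$, cross $R$ and converge to $U_p$. So $U_p$ is a leaf.

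Any other unstable side is mapped into some $U_p$ by some $P^{-m}$. The leaf containing it is therefore a subarc of $P^m(U_p)$. This subarc equals the side, because the prolongations lie outside $R$. ∎

As in [1], the scattering hierarchy is read on $U$. The *nodes of level $n$* are the components of $\{x\in U:P^n(x)\in R\}$. The intervals removed between levels $n-1$ and $n$ are the intervals of continuity with time delay $n$. The nodes, ordered by inclusion, form the *branching tree* of each unstable side.

By (H2) and Lemma 1, $P^n$ maps the nodes of level $n$ onto the descendants of the unstable sides in generation $n$. We call these leaves *scattering arcs*. Their ends lie on $S$. At a tangency a scattering arc may be a single point. The ancestors of a scattering arc are scattering arcs, and they are eventually equal to some $U_p$.

The nodes of the time-reversed process are the components of $S\cap R_k$. We call them the *outgoing intervals of level $k$*. By (H3) there are finitely many on each level. Their ends lie on unstable manifolds of outer fixed points. For a set $X$, let $\mathrm{sh}_k(X)$ be the set of outgoing intervals of level $k$ which meet $X$.

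By the *scattering data* we mean the incoming and outgoing trees, together with the knowledge of which outgoing intervals meet which scattering arcs.

## 3 Algorithm for the exact partition

We use the following versions of the two principles of [1].

**Principle 1.** Siblings must have different symbols.

**Principle 2.** Different leaves with the same symbol must join the same two separate pieces of $S$.

The symbol $\ell(\gamma)$ of a leaf $\gamma$ is found in three steps.

**1.** Find the least $k\ge1$ such that $\mathrm{sh}_k(\gamma)$ has at least two elements and none of them meets a sibling of $\gamma$.

**2.** If there is such a $k$, call $\gamma$ *regular of depth $k$* and put $\ell(\gamma)=(k,\mathrm{sh}_k(\gamma))$.

**3.** Otherwise call $\gamma$ *singular* and give it a symbol of its own.

A cell is the union of all leaves with a given symbol. There are finitely many regular cells of each depth. They are Borel sets, because "the leaf of $x$ meets $I$" is a closed condition on $x$, and "a sibling of that leaf meets $I$" is a $\sigma$-compact one. On scattering arcs the algorithm uses only the scattering data.

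We note two properties of the rule. Let $\delta$ be the parent of $\gamma$.

**(F)** *If $P(\delta)\cap S$ is finite and $\gamma$ has at least two feet, then $\gamma$ is regular.* Indeed, the outgoing intervals containing a foot decrease to a connected subset of $\gamma\cap S$, which is a point.

**(D)** *If $\gamma$ has depth at most $k$, then $\ell(\gamma)$ is determined by $\mathrm{sh}_k(\gamma)$ and $\mathrm{sh}_k(P(\delta))$.* Indeed, the siblings meet exactly the intervals in the difference of these two sets, and the intervals of level $k$ determine those of lower levels.

The *word* of a node $N$ of level $n$ lists the symbols of the leaves containing $P(N),\dots,P^n(N)$. The *itinerary* of $x\in K$ lists the symbols of the leaves containing $P^j(x)$, $j\in\mathbb Z$.

**Theorem 1.** *Assume (H1)–(H3).*

*(a) On each unstable side, different nodes have different words. One node is a descendant of another exactly when its word extends the word of the other. The word of a node which is not a single point contains only regular symbols.*

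*(b) Two points of $K$ have the same itinerary if and only if they lie in the same connected component of $K$. If their symbols agree at the times $-n<j\le n$, they lie in the same component of $\bigcap_{|j|\le n}P^j(R)$.*

No partition into unions of leaves can separate more points than in (b).

The proof uses the classical *crossing property* of the disc: two continua in $R$ which contain alternating pairs of points of $\partial R$ must intersect. A *link* between two different leaves is a path in $R$ from one to the other which meets them only at its ends.

**Lemma 2.** *Let $\gamma\ne\gamma'$ be leaves. Suppose that $\partial R\cap R_n$ contains two disjoint arcs $I_0,J_0$, each with one end on $\gamma$ and the other on $\gamma'$. Then every link between $\gamma$ and $\gamma'$ lies in $R_n$.*

*Proof.* Let the ends be $a,b\in\gamma$ and $a',b'\in\gamma'$. By the crossing property these pairs do not alternate. Hence $\partial R\setminus(I_0\cup J_0)$ consists of an arc from $a$ to $b$ and an arc from $a'$ to $b'$.

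Suppose a link contains a point $z\notin R_n$. Join $z$ to the exterior of $R$ by a path avoiding $R_n$, and stop at its first point $w$ on $\partial R$. This path avoids $\gamma,\gamma',I_0,J_0$. By symmetry we may assume that $w$ lies on the arc from $a$ to $b$.

The path, the part of the link from $z$ to $\gamma'$, and $\gamma'$ together form a continuum disjoint from $\gamma$. It contains $w$ and $a'$, which alternate with $a$ and $b$. This is a contradiction. ∎

Two leaves *agree to order $n$* if their $j$-th ancestors have the same symbol for $0\le j<n$.

**Lemma 3.** *If two different leaves agree to order $n$, every link between them lies in $R_n$. In particular they lie in the same component of $R_n$.*

*Proof.* The case $n=0$ is trivial. Let $n\ge1$, and let $\gamma,\gamma'$ be the leaves, with parents $\delta,\delta'$. Their common symbol is regular, since singular symbols are not shared. Take two of its intervals $I,J$, and choose links $I_0\subset I$ and $J_0\subset J$ between $\gamma$ and $\gamma'$.

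The interval $I$ meets no sibling of $\gamma$ or of $\gamma'$. Hence

$$P(\delta)\cap I\subset\gamma,\qquad P(\delta')\cap I\subset\gamma' ,$$

and so $\delta\ne\delta'$. Moreover $I\subset P(R)$, because the depth is at least one. Therefore $P^{-1}(I_0)$ is a link between $\delta$ and $\delta'$. By induction it lies in $R_{n-1}$, so $I_0\subset R\cap P(R_{n-1})=R_n$. The same holds for $J_0$, and Lemma 2 applies. ∎

*Proof of Theorem 1.* Siblings have different symbols by construction. Induction on the level gives the first two claims of (a). The third follows from (H3) and (F).

Let $x,y$ have the same symbols for $-n<j\le n$. The leaves of $P^n(x)$ and $P^n(y)$ agree to order $2n$, so they lie in one component of $R_{2n}$. Applying $P^{-n}$ gives the last claim of (b). If this holds for all $n$, the components form a decreasing sequence of continua. Their intersection is a connected subset of $K$ containing $x$ and $y$. Conversely, every iterate of a component of $K$ lies in a single leaf. ∎

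## 4 Examples

### 4.1 Binary complete case

The set $R_1$ consists of two strips, and every leaf has one child in each. All leaves have depth one. We obtain the usual two cells and the full shift.

### 4.2 Binary case $\alpha=1/2$

In Section 4.1 of [1], the first gap enters from the upper stable side and ends inside $R$, while the second gap cuts through $R$. On level two there are three upper outgoing intervals $T_1,T_2,T_3$ and two lower ones $D_1,D_2$, numbered starting from the unstable side at the outer fixed point. As long as no secondary tendril has appeared, there are four types of arcs.

| Type in [1] | Intervals joined | Children |
|---|---|---|
| O | $T_1,D_1$ | O, % |
| + | $T_2,D_2$ | O, % |
| % | $T_3,D_2$ | & |
| & | $T_2,T_3$ | +, O |

An arc of type & has no sibling, and its ends are separated by the first gap. It has depth one. Each of the other arcs shares the lower side with its sibling on level one and is separated from it on level two. These arcs have depth two.

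Thus our rule gives exactly the four cells and the grammar of [1]. When a secondary tendril gives an arc additional children, the rule resolves that family on a deeper level. By Theorem 1 no interval of continuity is lost.

### 4.3 Generic nonhyperbolic case

Consider the $C^\infty$ area-preserving maps which agree with a given one outside a large disc. Let $\mathcal N$ be an open set of such maps which satisfy (H1) and (H2) with a single outer fixed point $p$, all of whose homoclinic orbits lie in $K$. Assume that maps with a homoclinic tangency of $p$ are dense in $\mathcal N$. Open sets with dense tangencies are the conservative Newhouse regions, which appear when a tangency is unfolded [12].

**Theorem 2.** *For a residual set of maps in $\mathcal N$, condition (H3) holds and:*

*(a) the number of children of a scattering arc is unbounded;*

*(b) different scattering arcs have nonisomorphic trees of descendants.*

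*Proof.* Generically all homoclinic points are transversal, which gives (H3). By Baire's theorem it suffices to obtain each of countably many conditions on an open dense set. For a homoclinic orbit $(z_j)$, let $z_0$ denote its first point on $S$.

(a) We use the theorem of Gonchenko, Turaev and Shilnikov [13]: an area-preserving map with a homoclinic tangency can be approximated by area-preserving maps in which the same saddle has homoclinic tangencies of arbitrarily high order. For such an orbit, $z_{-1}$ is an interior point of a scattering arc. Unfold a tangency of sufficiently high order into $2M+2$ transversal intersections near $z_0$. The arc then has at least $M$ children, and this persists under perturbation.

(b) Let $\gamma\ne\gamma'$ be scattering arcs whose feet and whose ancestors' feet are transversal, so that both arcs persist. Perturb the map to have a quadratic homoclinic tangency, and unfold it generically. By (H2), the prolongation of $\gamma$ beyond an end never returns to $R$. So the late images of that end meet $S_p$ from inside $R$. By the $\lambda$-lemma the images of $\gamma$ accumulate, in the $C^2$ sense, on the branch of $W^u(p)$ containing $U_p$. Hence for a nearby parameter some image of $\gamma$ has a quadratic tangency with $W^s(p)$.

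Let $(z_j)$ be this tangent orbit. The points $z_j$ with $j\ge0$ do not lie on $\gamma\cup\gamma'$, since the feet of these arcs are transversal. Let $n\ge1$ be least with $z_{-n}\in\gamma\cup\gamma'$. Then $z_0$ is the only point of this orbit in $P^n(\gamma\cup\gamma')\cap S$. A perturbation away from the orbit makes all other points of that set transversal.

Now unfold the tangency at $z_0$. The number of descendants in generation $n$ changes by one for one of the two arcs and stays constant for the other. On at least one side of the unfolding the two numbers differ, and this persists. ∎

By (a), every labelling which satisfies Principle 1 needs infinitely many symbols. Suppose in addition that it has a grammar of length $m$, meaning that the last $m$ symbols of an arc determine the symbols of its children. By (b), those $m$ symbols then determine the arc itself. Such a grammar merely lists the arcs one by one, and no block of length $m$ recurs along a word except on $U_p$. So for these maps no modification of the finite scheme of [1] can be exact.

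## 5 Connection to the trapped dynamics and to the inverse scattering problem

Let $\Sigma$ be the set of bi-infinite sequences of regular symbols all of whose finite blocks occur in words of nodes. It is shift invariant and depends only on the scattering data.

The *visible set* is $\Lambda=\partial K^+\cap\partial K^-$. If $P$ preserves area, then $\Lambda=\partial K$. Indeed, $K^\pm\setminus K$ has zero area, so $K^+$, $K^-$ and $K$ have the same interior.

Let $L$ be the maximum of $\|DP\|$ and $\|DP^{-1}\|$ on $R$. Put $h_r=(\log L)/r$ and $h_\infty=0$. All measures below are invariant probabilities, and $h$ denotes their entropy.

**Theorem 3.** *Assume (H1)–(H3). The itinerary map induces a bijection between the ergodic measures on $\Lambda$ with entropy greater than $h_r$ and the ergodic measures on $\Sigma$ with entropy greater than $h_r$. It is an isomorphism between corresponding measures. For each such measure on $\Lambda$, the leaf of almost every point is a $C^1$ limit of scattering arcs from the same cell.*

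We use three standard facts about an ergodic measure $\mu$ on $K$ with positive entropy. Such a measure has no atoms, and it is hyperbolic by Ruelle's inequality. The facts hold also for $P^{-1}$.

**(P1)** Almost every $x$ has transversal, injectively immersed stable and unstable curves $W^s(x),W^u(x)$. Lengths along $W^u(x)$ tend to zero under $P^{-n}$. Two unstable curves are equal or disjoint. On compact sets of measure close to one, the Pesin blocks, the local curves have uniform size and vary continuously in the $C^1$ topology [14].

**(P2)** For almost every $x$, if an arc $c$ crosses $W^s(x)$ transversally, then every compact arc of $W^u(x)$ is a $C^1$ limit of subarcs of forward images of $c$ [9, Lemma 2.7].

**(P3)** For $h'<h(\mu)$ there is $\rho>0$ with the following property. For almost every $x$ and all large $n$, the set of points which stay $\rho$-close to the orbit of $x$ for $n$ steps has measure at most $e^{-nh'}$ [15].

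### 5.1 Transversality

The next lemma is a variant of the dynamical Sard theorem of [9]. We prove it by Yomdin's method for curves, in the form used by Burguet [16].

**Lemma 4.** *If $\mu$ is ergodic on $K$ and $h(\mu)>h_r$, then for almost every $x$ the curve $W^u(x)$ is transversal to $S$ and $W^s(x)$ is transversal to $U$.*

*Proof.* By symmetry we treat $W^u(x)$. If $r=\infty$, replace $r$ by a large finite value. Let $c:[0,1]\to S$ parametrize a side. For an integer $C\ge1$ put

$$Z_C=\{t:\ c(t)\in K^-,\ \ |(P^{-j}\circ c)'(t)|\le C\ \text{ for all }j\ge0\}.$$

A typical orbit returns infinitely often to a compact subset of the interior of $R$. So (H2) gives $W^u(x)\cap R\subset K^-$. By (P1), every tangency of $W^u(x)$ with this side then lies in some $c(Z_C)$.

Fix $m$, put $G=P^{-m}$, and let $\varepsilon>0$ be small in terms of $m$. Call an interval $T\subset[0,1]$ *$n$-good* if two conditions hold:

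- $|T|\le\varepsilon/C$;
- after $T$ is rescaled affinely to $[0,1]$, the derivatives of orders $1,\dots,r$ of $G^j\circ c$ are bounded by $\varepsilon$ for $0\le j\le n$.

Subintervals of good intervals are good, and finitely many $0$-good intervals cover $[0,1]$.

Let $T$ be $n$-good and meet $Z_C$, and let $\varphi$ be the rescaled curve $G^{n+1}\circ c$. The chain rule gives $|\varphi^{(r)}|\le\frac32L^m\varepsilon+O(\varepsilon^2)\le2L^m\varepsilon$. Cut $T$ into $\lceil(2L^m)^{1/r}\rceil$ equal parts and rescale each. On each part $|\varphi^{(r)}|\le\varepsilon$, so $\varphi'$ is within $\varepsilon$ of a polynomial $Q$ of degree at most $r-2$.

At points of $Z_C$ we have $|\varphi'|\le\varepsilon$, hence $|Q|\le2\varepsilon$. The set $\{|Q|\le2\varepsilon\}$ consists of at most $2r$ intervals. After rescaling any of them, $|\varphi'|\le3\varepsilon$ and $|\varphi^{(r)}|\le\varepsilon$. The Landau–Kolmogorov inequality bounds the intermediate derivatives by $\varepsilon$ times a constant depending only on $r$. One more subdivision therefore covers $T\cap Z_C$ by at most $b_rL^{m/r}$ intervals which are $(n+1)$-good. Here $b_r$ depends only on $r$.

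Thus $c(Z_C)$ is covered by $O((b_rL^{m/r})^n)$ sets whose first $mn$ preimages have diameter at most $2L^m\varepsilon$. Choose $m$ and $h'$ with

$$\frac{\log b_r}{m}+h_r<h'<h(\mu).$$

Take $\rho$ from (P3) for $P^{-1}$, and require $4L^m\varepsilon<\rho$.

For fixed $C$ and $j_0$, consider the points $x$ whose backward orbit stays $\varepsilon$-close, from time $j_0$ on, to that of a point of $c(Z_C)$. Their images under $P^{-j_0}$ are covered by $O((b_rL^{m/r})^n)$ sets which keep diameter less than $\rho$ for $mn-j_0$ backward steps. By (P3) these points form a null set. The union over $C$ and $j_0$ contains all typical $x$ for which $W^u(x)$ is tangent to the side. ∎

### 5.2 From trapped orbits to scattering words

The use of small quadrilaterals to show that connected sets are points follows [9] and [17].

**Lemma 5.** *Let $\mu$ be ergodic on $\Lambda$ with $h(\mu)>h_r$. For almost every $x$:*

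*(a) $\{x\}$ is a connected component of $K$;*

*(b) the leaf of $x$ is a compact arc of $W^u(x)$ which meets $\partial R$ only at its ends, where it crosses $S$ transversally;*

*(c) this leaf is regular, and for each $n$ it is a $C^1$ limit of scattering arcs which agree with it to order $n$.*

*Proof.* By recurrence, each single stable or unstable curve has measure zero. So for typical $x$ the curve $W^u(x)$ avoids the unstable manifolds of the outer fixed points, and in particular it avoids $U$. As above, $W^u(x)\cap R\subset K^-$. The corresponding statements hold for $W^s(x)$.

*Step 1. Let $X$ be an invariant set of full measure. For almost every $x$, each compact arc of $W^u(x)$ is a $C^1$ limit, from either side, of unstable arcs of points of $X$. The same holds for stable arcs.*

Take a small compact piece of a Pesin block inside $X$. Its local unstable curves are graphs across a common box, and any two are equal or disjoint. Label them by their heights on a transversal. The distribution of the height has no atoms. A subset of the line has only countably many points at which it fails to accumulate from both sides. By compactness and (P1), almost every graph is therefore a $C^1$ limit of others from both sides.

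For a general compact arc of $W^u(x)$, recurrence gives a preimage which lies inside such a graph. Map the approximating graphs forward.

*Step 2. Almost every $W^u(x)$ and $W^s(x)$ contains points outside $R$.*

By (H2), the property $W^u(x)\not\subset R$ passes from $x$ to $P(x)$. It therefore holds on a set of measure zero or one. Suppose the measure is zero. By Step 1, a typical $x$ lies inside a small quadrilateral in $R$ bounded by stable and unstable arcs of typical points. All forward images of the four arcs stay in $R$. Since $R$ is a disc, so do all forward images of the quadrilateral. Then $x$ is an interior point of $K^+$, contrary to $x\in\Lambda$. The stable case is symmetric.

*Step 3. Proof of (a) and (b).*

Apply (P2) to a short arc outside $R$ which crosses a typical stable curve transversally. Its images avoid $K^-$. Together with Step 1, this shows that every compact arc of $W^u(x)$ is a $C^1$ limit, from both sides, of arcs avoiding $K^-$. Likewise every compact arc of $W^s(x)$ is a limit, from both sides, of arcs avoiding $K^+$. Four such arcs enclose $x$ in an arbitrarily small closed curve avoiding $K$. This proves (a).

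The arcs avoiding $K^+$ cut both halves of $W^u(x)$ near $x$. So for all large $n$, both halves of $W^u(P^n(x))$ contain points outside $R$. This property is forward invariant and almost every orbit acquires it, so it holds almost everywhere.

Follow $W^u(x)$ in both directions up to its first points on $\partial R$. By Lemma 4 it crosses $S$ transversally there. The resulting arc lies in $K^-$. Prolong it slightly outside $R$. The arcs avoiding $K^-$ which approach the prolonged arc from both sides isolate it in $K^-$. Hence it is the whole leaf, which proves (b).

*Step 4. Proof of (c).*

Let $\gamma$ be the leaf of $x$ and $\delta$ its parent. The compact arc $P(\delta)$ is transversal to $S$, so $\gamma$ is regular by (F).

By Step 2 and Lemma 4, typical stable curves cross $U$ transversally. By (P2), the leaf of a typical point is therefore a $C^1$ limit of scattering arcs.

Suppose that scattering arcs $\delta_i$ converge to $\delta$. By transversality, the points of $P(\delta_i)\cap S$ converge bijectively to those of $P(\delta)\cap S$. The children of $\delta_i$ converge to those of $\delta$. All feet lie in outgoing intervals, and the intervals of a given level are finitely many disjoint closed sets. So for large $i$, corresponding feet lie in the same intervals up to the depth of $\gamma$. The child converging to $\gamma$ then has the symbol $\ell(\gamma)$. Starting from $\gamma^{(n)}$ and repeating this argument $n$ times proves (c). ∎

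### 5.3 From scattering words to trapped orbits

Let $Y$ be the space of leaves with the quotient topology. It is compact and metrizable. The projection $q:K^-\to Y$ carries $P^{-1}$ to the continuous parent map.

Let $\omega=(\dots,\omega_{-1},\omega_0)$ be the past of a sequence in $\Sigma$. Choose scattering arcs $\gamma_n$ with $\ell(\gamma_n^{(j)})=\omega_{-j}$ for $0\le j<n$. By Lemma 3, all $\gamma_m$ with $m\ge n$ lie in one component $E_n$ of $R_n$, which does not depend on the choices. The sets $E_n$ decrease to a leaf, which we call $\psi(\omega)$. The map $\psi$ is continuous. Deleting $\omega_0$ replaces $\psi(\omega)$ by its parent.

It remains to control the symbols of this limit leaf. As in kneading theory, they are governed by the side from which it is approached.

**Lemma 6.** *Consider only pasts which are not eventually constant.*

*(a) Each leaf is the image under $\psi$ of at most countably many of them.*

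*(b) If $\psi(\omega)$ is the leaf of a typical point of a measure as in Lemma 5, then $\omega_0=\ell(\psi(\omega))$.*

*Proof.* Put $\gamma=\psi(\omega)$. For each $j$ we have $\gamma_n^{(j)}\ne\gamma^{(j)}$ for large $n$. Otherwise $\omega$ would end in the symbols of the ancestors of a scattering arc, and these are eventually constant.

We claim that, after passing to a subsequence, there are components $A_j$ of $R\setminus\gamma^{(j)}$ such that $\gamma_n^{(j)}\subset A_j$ for large $n$, and:

**(i)** each point of $A_j$ is separated in $R$ from $\gamma^{(j)}$ by $\gamma_n^{(j)}$, for all large $n$.

By a diagonal argument it suffices to treat $j=0$. Let $I,J$ be two intervals of $\omega_0$, and let $n$ be large. By Lemma 3, for every $m\ge n$ the leaves $\gamma_n$ and $\gamma_m$ meet a common outgoing interval of level $n$ inside $I$. There are finitely many such intervals, so $\gamma_n$ and $\gamma$ also meet a common one. The same holds inside $J$. By Lemma 2, every link between $\gamma$ and $\gamma_n$ lies in $E_n$.

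Let $I'$ be the smallest subinterval of $I$ containing $\gamma\cap I$. The leaf $\gamma_n$ meets $J$, so by the crossing property it avoids $I'$. It therefore meets one of the at most two components of $I\setminus I'$. Along a subsequence, all $\gamma_n$ thus lie in one component $A_0$ of $R\setminus\gamma$.

Let $z\in A_0\setminus\gamma_n$ not be separated from $\gamma$ by $\gamma_n$. Then there is a path from $\gamma$ to $z$ avoiding $\gamma_n$, and a path in $A_0$ from $z$ to $\gamma_n$. Together they contain a link through $z$, so $z\in E_n$. This also holds if $z\in\gamma_n$. But $z\notin E_n$ for large $n$, which proves (i).

Since $\gamma_n^{(j)}$ lies in $A_j$ and eventually in every neighbourhood of $\gamma^{(j)}$, property (i) implies:

**(ii)** for a continuum $C\subset R$ and all large $n$, the leaf $\gamma_n^{(j)}$ meets $C$ if and only if $C$ meets both $\gamma^{(j)}$ and $A_j$.

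Write $\delta,\delta_n$ for the parents of $\gamma,\gamma_n$. Apply (ii) to the outgoing intervals of level $k\ge1$ and to their preimages, which lie in $R$. It follows that $\mathrm{sh}_k(\gamma_n)$ and $\mathrm{sh}_k(P(\delta_n))$ are eventually constant, with values determined by $\gamma,A_0,A_1$. By (D), the symbol $\omega_0$ is determined by $\gamma,A_0,A_1$.

(a) We show that $A_1$ is determined by $\gamma$ and $A_0$. Take a second past with the same $\gamma$ and $A_0$, and mark its objects with primes. Fix a large $n$. By (i), choose a large $m$ such that $\gamma'_m$ separates $\gamma_n$ from $\gamma$. Then choose $l$ so large that $\gamma_l$ lies in the component of $R\setminus\gamma'_m$ containing $\gamma$, and $\delta_l$ separates $\delta_n$ from $\delta$.

A link between $\gamma_n$ and $\gamma_l$ inside $I$ must meet $\gamma'_m$. As in Lemma 3, its preimage is a link between $\delta_n$ and $\delta_l$. This preimage cannot reach $\delta$ without first meeting $\delta_l$, so it lies in $A_1$. It also meets $\delta'_m\subset A'_1$. Hence $A_1=A_1'$.

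By induction, $\gamma$ and $A_0$ determine all $A_j$ and all $\omega_{-j}$. Since $R\setminus\gamma$ has countably many components, (a) follows.

(b) Now each of $\gamma$ and $\delta$ cuts $R$ into two components. The arc $P(\delta)$ avoids the ends of all outgoing intervals and is transversal to $S$. So an outgoing interval which meets $\gamma$ meets both sides of $\gamma$. Likewise, if its preimage meets $\delta$, it meets both sides of $\delta$. By (ii), for each $k\ge1$ and all large $n$,

$$\mathrm{sh}_k(\gamma_n)=\mathrm{sh}_k(\gamma),\qquad \mathrm{sh}_k(P(\delta_n))=\mathrm{sh}_k(P(\delta)).$$

Take $k$ at least as large as the depths of $\omega_0$ and of $\gamma$, and apply (D). ∎

### 5.4 Proof of Theorem 3 and consequences

Let $\mu$ be ergodic on $\Lambda$ with $h(\mu)>h_r$. By Lemma 5(c), almost every itinerary lies in $\Sigma$, and the last claim of the theorem holds. By Theorem 1(b), the itinerary map is injective on the Borel set of points which are components of $K$. By Lemma 5(a), this one set carries all the measures under consideration. So the map is an isomorphism for each $\mu$, and different measures have different images.

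Conversely, let $\nu$ be ergodic on $\Sigma$ with $h(\nu)>h_r$. Let $\nu^-$ be the distribution of its pasts, which has the same entropy. Eventually constant pasts form a null set. By Lemma 6(a), the conditional measures on the fibres of $\psi$ are atomic, so the relative entropy vanishes. Thus $\psi_*\nu^-$ is an ergodic measure on $Y$ with entropy $h(\nu)$.

Since $q$ is a continuous factor map between compact spaces, this measure has an ergodic lift $\mu$. The lift is carried by $K$, and $h(\mu)\ge h(\nu)$. Every leaf has $\mu$-measure zero, because $\psi_*\nu^-$ has no atoms.

We check that $\mu$ is carried by $\Lambda$. The interior of $K^-$ is covered by countably many leaves, so it is null. If the interior of $K^+$ had positive measure, so would some component $F$ of $K^+$. Recurrence would give $P^m(F)\subset F$ for some $m\ge1$. Then $\bigcap_{j\ge0}P^{jm}(F)$ would be a continuum in $K$ of positive measure. It would lie in a single leaf, which is impossible. Hence $\mu(\Lambda)=1$.

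Lemma 5 now applies to $\mu$. Apply Lemma 6(b) to $\omega$ and its truncations. For $\nu^-$-almost every $\omega$ we obtain

$$\omega_{-j}=\ell\big(\psi(\omega)^{(j)}\big)\qquad\text{for all }j\ge0 .$$

Since $\psi_*\nu^-=q_*\mu$, the pasts under $\nu$ have the same distribution as the pasts of the itineraries under $\mu$. Both measures are shift invariant, so $\nu$ is the image of $\mu$. ∎

**Corollary.** *Let $P$ be $C^\infty$ and area preserving, and assume (H1)–(H3).*

*(a) The scattering data determine all ergodic measures of positive entropy on $\partial K$, up to isomorphism.*

*(b) The topological entropy of $P$ on $\partial K$ is the supremum of the entropies of the measures on $\Sigma$.*

*(c) Merge all singular cells and all cells of depth greater than $k$ into one cell. For each measure in (a), the entropy of $P$ with respect to this finite partition increases to the full entropy as $k\to\infty$.*

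*Proof.* Part (a) holds because $\Sigma$ depends only on the scattering data. Part (b) follows from Theorem 3 and the variational principle. Part (c) is the Kolmogorov–Sinai theorem for an increasing sequence of partitions whose join is generating. ∎

## 6 Conclusions

An exact natural partition is obtained by resolving the ends of each unstable arc just far enough to separate them from each other and from its siblings. For the binary example $\alpha=1/2$ this returns the cells of Jung and Emmanouilidou as long as no secondary tendril appears. It stays exact on all later levels, including those near KAM islands. For $C^\infty$ maps the scattering words determine the entire visible dynamics of positive entropy.

The partition does not resolve motion inside a connected component of the trapped set, such as an island. Theorem 3 makes no claim about measures of zero entropy. We have also assumed hyperbolic outer fixed points, so systems whose outer fixed points lie at infinity need a separate argument.
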